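\documentclass[english]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Min}{\mathcal{M}}

\begin{document}

\begin{frontmatter}
\title{Estimating Satisfiability with Random Orderings and Unit Clauses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boufkhad and Hugel introduced a general scheme for weighting the solutions of a CSP (constraint satisfaction problem), and proved that every connected component of solutions receives a total weight of at least $1$. With a related weighting and a numerical maximization, they also ruled out non-trivial cores in random 3-SAT above density $4.419$. We give short self-contained proofs of both theorems. First we observe that the weight of a solution is the probability that it is minimal under a suitable random ordering of the domain. This proves the first theorem, and it answers their question of whether a heterogeneous weighting can always be matched by an ordering. Then we show that random 3-SAT has no solutions, and hence no cores, from density $4.405$ on. The proof is a linear recurrence that trades clauses for unit clauses, and it can be checked by hand.
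\end{abstract}

\begin{keyword}
Constraint Satisfaction Problem \sep Satisfiability \sep First Moment Method \sep Interpolation
\end{keyword}
\end{frontmatter}

\section{Introduction}

A constraint satisfaction problem asks for values of some variables that obey a given list of constraints. When the instance is random, one wants to know how likely it is that a solution exists. The expected number of solutions bounds this probability from above, but the bound is poor, because a satisfiable instance tends to have many solutions at once.

There are two classical remedies. \emph{Ordering} counts only the solutions that are smaller than all their neighbors (Dubois and Boufkhad \cite{DB}, Kirousis et al.\ \cite{KKKS}). Refinements of it showed that random 3-SAT is unsatisfiable with high probability above $4.4898$ clauses per variable (D\'iaz et al.\ \cite{DKMP}). \emph{Weighting} counts every solution, with a coefficient that depends on its neighbors. It is \emph{correct} if the coefficients add up to at least $1$ on each satisfiable instance. Maneva and Sinclair \cite{MS} used weights on partial valuations to exclude non-trivial cores in random 3-SAT above density $4.453$, subject to a numerical claim.

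Boufkhad and Hugel \cite{BH} constructed a family of weightings for arbitrary CSPs, built from \emph{seeds} and \emph{dispatchers}. Their central theorem is that all these weightings are correct. Its proof splits each weight into transfers towards all valuations, and then checks that every valuation is covered, by means of a recursive algorithm that grows a tree of partial valuations. Their main application lowers $4.453$ to $4.419$. It goes through the first moment analysis of covers and cores from \cite{MS} and ends with a computer search over four parameters.

The interpolation method of Franz and Leone \cite{FL} and Panchenko and Talagrand \cite{PT} offers another route: it replaces clauses by terms that involve a single variable. Achlioptas and Menchaca-M\'endez \cite{AM} gave a version that works with the minimum number of violated clauses. Recently Vorobyev \cite{V} used this approach to prove unsatisfiability at density $4.268$, and Achlioptas and Vorobyev \cite{AV} reached the survey propagation prediction. These results imply the bound $4.419$ on cores, and they are numerically stronger than ours. The more elementary proof, that of \cite{V}, needs a softened cost, an expansion of a logarithm over replicas, Poisson clause counts, a concentration argument, and a machine-checked certificate with $128$ terms. We shall see that $4.419$ requires none of these.

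\section{Overview of Results}

Our first result is a new proof that seeds and dispatchers give a correct weighting (theorem \ref{thm:correct}, which is Theorem 12 in the arXiv version of \cite{BH}). It has two steps:
\begin{enumerate}
\item for each variable, draw one value according to the seed, draw further values according to the dispatcher, and order the domain by first appearance; the weight of a solution is exactly its probability of being minimal;
\item whatever the orders, each component contains a minimal solution.
\end{enumerate}
This random order is the Plackett--Luce ranking \cite{Luce,Plackett}, with a separate law for the first place. Counting local minima of a random order is the idea behind the familiar proof of the Caro--Wei bound (see \cite{AS}). The new point is that the weights of \cite{BH} arise in this way.

Our second result is a new proof of the bound on cores (theorem \ref{thm:cores}, which strengthens Theorem 19 of \cite{BH}). It also has two steps:
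\begin{enumerate}
\item a tangent to the curve $q\mapsto1-q^{3}$ compares a random clause with a random unit clause;
\item satisfiable sequences of unit clauses are counted directly.
\end{enumerate}
The first step is a form of interpolation. The use of frozen variables and convexity to compare probabilities of satisfiability comes from Bayati, Gamarnik and Tetali \cite{BGT}. The cubic inequality is the standard one in this method, and it appears in the same factored form in \cite{V}. What simplifies the argument is that we apply it to the probability of satisfiability itself, without taking any logarithm. The comparison is then a linear recurrence, which the binomial theorem solves.

Finally, the first proof shows that every weighting by seeds and dispatchers is matched by an ordering (theorem \ref{thm:ordering}). This was proved in \cite[Theorem 32]{BH} when seeds and dispatchers coincide, and left open otherwise.

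The two proofs are independent of each other, and neither relies on a result from the papers cited above.

\section{Framework}

We keep the notation of \cite{BH}. An instance $F$ has a finite set $X$ of $n$ variables and a finite domain $D$. Its set of solutions $\Sol(F)$ may be any subset of $D^{X}$. We write $\sigma_{x\gets a}$ for the valuation that gives $x$ the value $a$ and agrees with $\sigma$ elsewhere. The values \emph{allowed} for $x$ at a solution $\sigma$ form the set
\[
A_{F}(\sigma,x)=\{a\in D:\ \sigma_{x\gets a}\in\Sol(F)\}\enskip,
\]
which contains $\sigma(x)$. The \emph{solutions network} is the graph on $\Sol(F)$ joining two solutions when they differ on exactly one variable.

An \emph{ordering} $\prec$ is a choice of a total order $<_{x}$ on $D$ for each variable $x$. A solution $\sigma$ is \emph{minimal} if, for every $x$, the value $\sigma(x)$ is the least element of $A_{F}(\sigma,x)$ under $<_{x}$. The set of minimal solutions is denoted by $\Min_{\prec}(F)$.

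\begin{fact}\label{fact:minimal}
For every ordering, each connected component $g$ of the solutions network contains a minimal solution.
\end{fact}
\begin{proof}
Take $\sigma\in g$ minimizing the sum over $x$ of the rank of $\sigma(x)$ under $<_{x}$. If some $a\in A_{F}(\sigma,x)$ satisfied $a<_{x}\sigma(x)$, then $\sigma_{x\gets a}$ would belong to $g$ and have a smaller sum.
\end{proof}

\section{Weighting of Solutions}

We recall the weights, and then identify them as probabilities.

\subsection{Seeds and Dispatchers}

\begin{defn}[\cite{BH}]\label{def:weights}
A \emph{unitary seed} is a function $s_{F}:X\times D\to[0,\infty)$ such that $\sum_{a\in D}s_{F}(x,a)=1$ for all $x$. A \emph{dispatcher} is a function $d_{F}:X\times D\to(0,\infty)$. For $a\in\Delta\subseteq D$, put
\begin{equation}\label{eq:omega}
\omega_{F}(x,a,\Delta)=s_{F}(x,a)+\frac{d_{F}(x,a)}{\sum_{b\in\Delta}d_{F}(x,b)}\sum_{b\in D\setminus\Delta}s_{F}(x,b)\enskip.
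\end{equation}
The weights of a solution $\sigma$ and of a set $S$ of solutions are
\[
W_{F}(\sigma)=\prod_{x\in X}\omega_{F}\bigl(x,\sigma(x),A_{F}(\sigma,x)\bigr)\enskip,\qquad W_{F}(S)=\sum_{\sigma\in S}W_{F}(\sigma)\enskip.
\]
The weighting is \emph{homogeneous} if $d_{F}=s_{F}$, and \emph{heterogeneous} otherwise.
\end{defn}

\subsection{Weights Are Probabilities}

For each variable $x$, draw an infinite sequence of values. The first term has law $s_{F}(x,\cdot)$, and each later term has law proportional to $d_{F}(x,\cdot)$. All draws, for all variables, are independent. Since $d_{F}$ is positive, every value appears almost surely. Let $<_{x}$ order the values by first appearance, and let $\prec$ be the resulting random ordering.

\begin{lem}\label{lem:probability}
For every solution $\sigma$, we have $W_{F}(\sigma)=\Pr\bigl(\sigma\in\Min_{\prec}(F)\bigr)$.
\end{lem}
\begin{proof}
Let $a\in\Delta\subseteq D$. The least element of $\Delta$ under $<_{x}$ is the first term of the sequence that lies in $\Delta$. This term equals $a$ in two disjoint cases:
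\begin{itemize}
\item the first draw is $a$, which has probability $s_{F}(x,a)$;
\item the first draw is outside $\Delta$, which has probability $\sum_{b\in D\setminus\Delta}s_{F}(x,b)$, and the earliest later draw in $\Delta$ is $a$, which independently has probability $d_{F}(x,a)/\sum_{b\in\Delta}d_{F}(x,b)$.
\end{itemize}
The total is $\omega_{F}(x,a,\Delta)$. Now take $a=\sigma(x)$ and $\Delta=A_{F}(\sigma,x)$, and multiply over $x$, the orders $<_{x}$ being independent.
\end{proof}

\begin{thm}\label{thm:correct}
Let $F$ be a satisfiable instance and $g$ a connected component of its solutions network. For every unitary seed and every dispatcher, $W_{F}(g)\geq1$.
\end{thm}
\begin{proof}
By lemma \ref{lem:probability} and fact \ref{fact:minimal}, $W_{F}(g)=\E\,\bigl|g\cap\Min_{\prec}(F)\bigr|\geq1$.
\end{proof}

\begin{rem*}
The Weight Conservation Theorem of \cite{BH} sums the covering inequalities $\sum_{\sigma\in g}T_{F,\sigma\to v}\geq U_{F}(v)$ over all valuations $v$, and the hard part there is to establish these inequalities. We did not need them, but they follow as well. The unladen weight $U_{F}(v)$ is the probability that the first draws form $v$. The transfer $T_{F,\sigma\to v}$ is the probability that the first draws form $v$ and $\sigma$ is minimal. So covering is fact \ref{fact:minimal} again.
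\end{rem*}

\section{Boolean Case: Non-Existence of Non-Trivial Cores in 3-SAT}

As in \cite{MS}, a random 3-SAT instance of density $\alpha$ consists of $\lfloor\alpha n\rfloor$ independent clauses, each uniform among the clauses on three distinct variables. A \emph{core} is obtained from a solution by replacing values with $*$, one at a time and for as long as possible, while every clause keeps a true literal or two starred literals. It is \emph{non-trivial} if some variable is left unstarred. An unsatisfiable instance has no core, so it is enough to bound the probability of satisfiability.

\subsection{From Clauses to Unit Clauses}

\begin{defn}
Consider a formula with $m$ clauses of length $3$ and $k$ unit clauses, whose $3m+k$ literals are drawn independently and uniformly from the $2n$ literals. Let $P(m,k)$ be the probability that it is satisfiable.
\end{defn}

A variable may be repeated inside a clause here. We remove this difference between the two models at the end.

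\begin{lem}\label{lem:replace}
For all $m,k\geq0$,
\[
P(m+1,k)\leq\frac{81}{125}\,P(m,k)+\frac{12}{25}\,P(m,k+1)\enskip.
\]
\end{lem}
\begin{proof}
Condition on a formula $G$ with $m$ clauses of length $3$ and $k$ unit clauses. If $G$ is unsatisfiable, it contributes $0$ to all three terms. Otherwise, let $q$ be the proportion of the $2n$ literals that are false in every solution of $G$. A new clause destroys all solutions exactly when each of its literals is of this kind. So the formula stays satisfiable with probability $1-q^{3}$ if we add a random clause of length $3$, and with probability $1-q$ if we add a random unit clause. Now
\[
\frac{81}{125}+\frac{12}{25}(1-q)-(1-q^{3})=\Bigl(q-\frac{2}{5}\Bigr)^{2}\Bigl(q+\frac{4}{5}\Bigr)\geq0\enskip,
\]
and we average over $G$.
\end{proof}

\subsection{Counting Unit Clauses}

Put $c=5\cdot3^{-6/5}$. Note that $c>1$, since $5^{5}>3^{6}$.

\begin{lem}\label{lem:units}
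For all $k\geq1$, we have $P(0,k)\leq e\sqrt{k}\;c^{n}\,(3/5)^{k}$.
\end{lem}
\begin{proof}
A sequence of $k$ literals is satisfiable exactly when all occurrences of each variable have the same sign. This leaves two choices of sign for a variable that occurs, and one choice for a variable that does not. Hence the number of satisfiable sequences is $k!$ times the coefficient of $t^{k}$ in $\bigl(1+2\sum_{j\geq1}t^{j}/j!\bigr)^{n}=(2e^{t}-1)^{n}$. All coefficients are non-negative, so for every $t>0$,
\[
P(0,k)\leq\frac{k!\,(2e^{t}-1)^{n}}{(2nt)^{k}}\enskip.
\]
The inequality of arithmetic and geometric means gives $6u\leq1+5u^{6/5}$ for $u\geq0$. With $u=e^{t}/3$, this reads $2e^{t}-1\leq c\,e^{6t/5}$. Choosing $t=5k/(6n)$, we get
\[
P(0,k)\leq\frac{k!\,e^{k}}{k^{k}}\;c^{n}\Bigl(\frac{3}{5}\Bigr)^{k}\enskip.
\]
We conclude with Stirling's bound $k!\leq e\sqrt{k}\,(k/e)^{k}$.
\end{proof}

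\subsection{Application: the Bound on Cores}

\begin{thm}\label{thm:cores}
For every fixed $\alpha\geq4.405$, a random 3-SAT instance of density $\alpha$ is satisfiable with probability $e^{-\Omega(n)}$. In particular, at every density above $4.419$, with high probability it has no non-trivial core.
\end{thm}
\begin{proof}
Let $m=\lfloor\alpha n\rfloor$. Apply lemma \ref{lem:replace} until no clause of length $3$ is left, and then apply lemma \ref{lem:units} (for $k=0$, use $P(0,0)=1\leq c^{n}$):
\begin{align*}
P(m,0)&\leq\sum_{k=0}^{m}\binom{m}{k}\Bigl(\frac{81}{125}\Bigr)^{m-k}\Bigl(\frac{12}{25}\Bigr)^{k}P(0,k)\\
&\leq e\sqrt{m}\;c^{n}\Bigl(\frac{81}{125}+\frac{12}{25}\cdot\frac{3}{5}\Bigr)^{m}=e\sqrt{m}\;c^{n}\Bigl(\frac{117}{125}\Bigr)^{m}\enskip.
\end{align*}
This is exponentially small as soon as $\ln c<\alpha\ln(125/117)$. The bounds $\ln5<1.6095$ and $\ln3>1.0986$ give $\ln c<0.2912$. The inequality $\ln\frac{1+y}{1-y}>2y$ at $y=4/121$ gives $\ln(125/117)>8/121$. Since $4.405\cdot8/121>0.2912$, the condition holds.

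Finally, the event that every clause has three distinct variables has probability $\bigl((1-1/n)(1-2/n)\bigr)^{m}$, which tends to $e^{-3\alpha}>0$. Conditioning on it yields a random 3-SAT instance of density $\alpha$, and multiplies our bound by at most a constant.
\end{proof}

The theorem also holds if clauses are drawn without replacement, since this amounts to a further conditioning on an event of probability $1-O(1/n)$.

\begin{rem*}
We took the tangent at $q=2/5$ to keep the arithmetic simple. For any $0<p<1/2$, the inequalities
\[
1-q^{3}\leq(1-p)^{2}(1+2p)+3p^{2}(1-q)\enskip,\qquad 2e^{t}-1\leq\frac{(1-2p)^{1-2p}}{(1-p)^{2-2p}}\,e^{(2-2p)t}
\]
give, by the same proof, unsatisfiability for
\[
\alpha>\frac{(1-2p)\ln(1-2p)-(2-2p)\ln(1-p)}{-\ln(1-p^{3})}\enskip.
\]
At $p=0.411$ the right-hand side is $4.3962\ldots$ This agrees with the value that Franz, Leone, Ricci-Tersenghi and Zecchina \cite{FLRZ} obtained by a non-rigorous replica calculation.
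\end{rem*}

\section{Weighting versus Ordering}

We return to general CSPs. Lemma \ref{lem:probability} made no assumption relating seeds to dispatchers, so it also settles the heterogeneous case of the comparison in \cite{BH}.

\begin{thm}\label{thm:ordering}
For every instance $F$, every unitary seed and every dispatcher, there is an ordering $\prec$ such that $\left|\Min_{\prec}(F)\right|\leq W_{F}(\Sol(F))$.
\end{thm}
\begin{proof}
By lemma \ref{lem:probability}, $W_{F}(\Sol(F))$ is the mean of $\left|\Min_{\prec}(F)\right|$ over the random ordering. Some outcome is at most the mean.
\end{proof}

As in \cite{BH}, the ordering obtained may depend on the whole instance. The random ordering, however, is drawn from $s_{F}$ and $d_{F}$ alone, and it already has the same first moment as the weighting.

\section{Conclusion and Perspectives}

A weighting by seeds and dispatchers is an average of orderings. This explains both why it is correct and why it cannot beat the best ordering. The bound $4.419$ on cores follows from a bound on satisfiability, whose ingredients are one tangent line and one generating function.

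Two questions remain. Is every generator $\omega_{F}$ that is correct for all sets of solutions bounded below by an average of orderings? And how close to the bounds of \cite{V,AV} can one get with a recurrence that is still solvable by hand?

\begin{thebibliography}{99}

\bibitem{AM} D.~Achlioptas, R.~Menchaca-M\'endez, Unsatisfiability bounds for random CSPs from an energetic interpolation method, in: ICALP 2012, LNCS 7391, 1--12.

\bibitem{AV} D.~Achlioptas, F.~Vorobyev, The random $k$-SAT threshold is at most the survey propagation prediction, arXiv:2611.40512 (2026).

\bibitem{AS} N.~Alon, J.~Spencer, The Probabilistic Method, Wiley, 1992.

\bibitem{BGT} M.~Bayati, D.~Gamarnik, P.~Tetali, Combinatorial approach to the interpolation method and scaling limits in sparse random graphs, Ann. Probab. 41 (2013) 4080--4115.

\bibitem{BH} Y.~Boufkhad, T.~Hugel, Estimating satisfiability, arXiv:1005.4518 (2010); Discrete Appl. Math. 160 (2012).

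\bibitem{DKMP} J.~D\'iaz, L.~Kirousis, D.~Mitsche, X.~P\'erez-Gim\'enez, On the satisfiability threshold of formulas with three literals per clause, Theoret. Comput. Sci. 410 (2009) 2920--2934.

\bibitem{DB} O.~Dubois, Y.~Boufkhad, A general upper bound for the satisfiability threshold of random $r$-SAT formulae, J. Algorithms 24 (1997) 395--420.

\bibitem{FL} S.~Franz, M.~Leone, Replica bounds for optimization problems and diluted spin systems, J. Stat. Phys. 111 (2003) 535--564.

\bibitem{FLRZ} S.~Franz, M.~Leone, F.~Ricci-Tersenghi, R.~Zecchina, Exact solutions for diluted spin glasses and optimization problems, Phys. Rev. Lett. 87 (2001) 127209.

\bibitem{KKKS} L.~Kirousis, E.~Kranakis, D.~Krizanc, Y.~Stamatiou, Approximating the unsatisfiability threshold of random formulas, Random Structures Algorithms 12 (1998) 253--269.

\bibitem{Luce} R.~D.~Luce, Individual Choice Behavior, Wiley, 1959.

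\bibitem{MS} E.~Maneva, A.~Sinclair, On the satisfiability threshold and clustering of solutions of random 3-SAT formulas, Theoret. Comput. Sci. 407 (2008) 359--369.

\bibitem{PT} D.~Panchenko, M.~Talagrand, Bounds for diluted mean-fields spin glass models, Probab. Theory Related Fields 130 (2004) 319--336.

\bibitem{Plackett} R.~L.~Plackett, The analysis of permutations, Appl. Statist. 24 (1975) 193--202.

\bibitem{V} F.~Vorobyev, An upper bound of 4.268 for the random 3-SAT satisfiability threshold, arXiv:2610.10599 (2026).

\end{thebibliography}

\end{document}
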